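# The square-root law for quantum channels, and all of its exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was conjectured in 2016 that the square-root law of covert communication holds for every non-trivial quantum channel, even when codewords are entangled across channel uses. We settle this in finite dimensions by finding the order of the optimal throughput for every channel. The conjecture is true under a first-order detectability condition, which holds for almost every channel that does not allow a positive covert rate. It is false under the verbatim analogues of the classical hypotheses: a qutrit channel carries $n^{3/4}$ covert bits. The possible growth rates are exactly $n$, $n^a$ and $n^a\log n$ with $a\in[\frac12,1)$ rational. In the square-root case we give a regularized formula for the covert capacity and show that entangled codewords can strictly increase it.

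## 1. The problem

All Hilbert spaces are finite-dimensional and logarithms are natural. A channel $A\to BW$ has marginal $\mathcal N$ to the receiver, Bob, and marginal $\mathcal M$ to the warden. The innocent input is $\rho_0$, and $\omega=\mathcal M(\rho_0)$.

We use the model of Wang [5], but allow arbitrary codewords. The sender and Bob share a secret key, which may be any finite random variable. For each pair $u=(\text{key},\text{message})$ the sender inputs a state $\tau_u$ on $A^{\otimes n}$. The $M$ messages are equiprobable and independent of the key, and Bob's measurement may depend on the key. The average error must be at most $\varepsilon\in(0,1)$, and the average codeword $\bar\tau$ must satisfy
$$D(\mathcal M^{\otimes n}(\bar\tau)\,\|\,\omega^{\otimes n})\le\delta ,$$
where $\delta>0$. Let $\ell(n)$ be the largest possible $\log M$, and let $\ell_{\rm prod}(n)$ be the largest possible with product codewords. Constants in $\asymp$ may depend on the channel, $\varepsilon$ and $\delta$.

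Let $\Pi_\omega$ project onto $\operatorname{supp}\omega$. A finite divergence forces all codewords to be supported on $A'^{\otimes n}$, where $A'=\ker\mathcal M^*(1-\Pi_\omega)$. Restricting to $A'$ and $\operatorname{supp}\omega$, **we assume $\omega>0$**. We also **assume that $\mathcal N$ is not constant**, since otherwise $M\le1/(1-\varepsilon)$.

### Previous results

The law $\ell(n)\asymp\sqrt n$ is due to Bash, Goeckel and Towsley for Gaussian channels [2]. Bloch, and Wang, Wornell and Zheng, proved it for discrete channels [3].

For product codewords over a fixed finite set of input states, Sheikholeslami et al. [4] proved achievability, and Wang [5] proved the converse and found the constant. Bullock et al. [6] found the key length and identified the regimes $0$, $\sqrt n$, $\sqrt n\log n$ and $n$ in that setting.

A converse allowing entangled codewords is known for the bosonic channel [7]. Recent work treats covert transmission of qubits and entanglement [9], and conditions for positive covert rate [10]. Two questions about general channels have, to my knowledge, remained open.

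1. Does the square-root law hold for arbitrary codewords? The discussion in [4] states: "We conjecture that the square root scaling indeed holds for all non-trivial quantum channels." The question is also posed in the concluding section of [5].
2. Can entangled codewords increase covert throughput? This is listed as open in the introduction of [6].

The usual way to bound entangled codes is through the entanglement-assisted capacity. That cannot answer the first question, because entanglement assistance achieves $\sqrt n\log n$ [7, 8].

## 2. Results

Let $F_t$ be the set of states $\rho$ on $A$ with $\|\mathcal M(\rho)-\omega\|_2\le t$. Fix $\rho_*\in F_0$ of maximal rank. By convexity, its support contains that of every state in $F_0$. Put $\sigma=\mathcal N(\rho_*)$, and let $P$ and $Q$ project onto $\ker\rho_*$ and $\ker\sigma$.

Let $d=\dim B$ and $r=d^2-1$. Fix a basis $X_1,\dots,X_r$ of the Hermitian operators $X$ on $B$ with $\operatorname{tr}\sigma X=0$, scaled so that $\|X_j\|\le1$. Put $E_j=\mathcal N^*(X_j)$ and define
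$$h_\rho(E)=\min_{L+L^\dagger=E}\operatorname{tr}\rho L^\dagger L,\qquad h(\rho)=\sum_jh_\rho(E_j),$$
$$f(t)=\max_{\rho\in F_t}h(\rho),\qquad g(t)=\max_{\rho\in F_t}\operatorname{tr}Q\mathcal N(\rho).$$
Both $f$ and $g$ involve only one use of the channel.

**Theorem 1 (all channels).** For every $\varepsilon\in(0,1)$ and $\delta>0$,
$$\ell(n)\asymp\ell_{\rm prod}(n)\asymp n\,f(n^{-1/2})+n\log n\;g(n^{-1/2}).$$
This order is $n$, $n^a$ or $n^a\log n$, with $a\in[\frac12,1)$ rational.

For a pure innocent state $\rho_0=|0\rangle\langle0|$, consider three conditions.

- **(Supp)** $\operatorname{supp}\mathcal N(\rho)\subseteq\operatorname{supp}\mathcal N(\rho_0)$ for all states $\rho$.
- **(Uniq)** $\mathcal M(\rho)\ne\omega$ for all states $\rho\neq\rho_0$.
- **(Lin)** For some $c>0$, all states satisfy $\|\mathcal M(\rho)-\omega\|_2\ge c\,(1-\langle0|\rho|0\rangle)$.

The first two are the classical hypotheses for the square-root law. For a finite input alphabet, (Uniq) and (Lin) are equivalent by compactness. For quantum inputs they differ.

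**Theorem 2 (the conjecture).** Let $\rho_0$ be pure.

(a) Under (Lin), $\ell(n)\asymp\sqrt n$ if (Supp) holds, and $\ell(n)\asymp\sqrt n\log n$ otherwise.

(b) (Lin) holds if $\mathcal M$ is injective, or if $\dim A=2$ and (Uniq) holds.

(c) Fix the dimensions, with $\dim A,\dim B\ge2$. Lebesgue-almost every channel either satisfies (Lin) and (Supp), or has $\ell(n)\asymp n$.

(d) For every rational $a\in[\frac12,1)$, some channel satisfying (Supp) and (Uniq) has $\ell(n)\asymp n^a$, and some channel satisfying (Uniq) has $\ell(n)\asymp n^a\log n$. A qutrit input suffices for $a=3/4$.

To state the constant, put $J_\omega(Z)=\int_0^1\omega^sZ\omega^{1-s}ds$ and $\|X\|_\omega^2=\operatorname{tr}X^\dagger J_\omega^{-1}(X)$. This is the Hessian of relative entropy (see [5, Lemma 1]): for traceless Hermitian $X$,
$$D(\omega+X\|\omega)=\tfrac12\|X\|_\omega^2+O(\|X\|_\omega^3).\tag{1}$$
For a state $\tau$ on $A^{\otimes k}$ with marginals $\tau_i$, put
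$$D_\tau=D(\mathcal N^{\otimes k}(\tau)\|\sigma^{\otimes k}),\qquad\Delta_\tau=\sum_{i=1}^k(\mathcal M(\tau_i)-\omega).$$
Let $R$ be the least constant such that $D_\tau\le R\|\Delta_\tau\|_\omega$ for all $k$ and $\tau$. Define $R_{\rm prod}$ in the same way, using only product states $\tau$.

**Theorem 3 (covert capacity).** Suppose $\ell(n)\asymp\sqrt n$. Then $\sigma=\mathcal N(\rho_0)$, $R<\infty$, and
$$\sqrt2R\le\liminf_n\frac{\ell(n)}{\sqrt{n\delta}}\le\limsup_n\frac{\ell(n)}{\sqrt{n\delta}}\le\frac{\sqrt2R}{1-\varepsilon}.$$
Thus the covert capacity, defined by letting $\varepsilon\to0$, is $\sqrt2R$. The same holds for $\ell_{\rm prod}$ with $R_{\rm prod}$. Moreover $R\le C_\sigma R_{\rm prod}$, where $C_\sigma$ depends only on $\sigma$, and there are channels with $R>R_{\rm prod}$.

### Related techniques

Arumugam and Bloch [1] analyze $K$ sparse, independent users by expanding the channel output over subsets of users. Subsets of size at least two contribute only higher-order terms. The receiver's information is therefore a *sum of one-user terms*, while the warden sees a *quadratic form in the sum of the one-user perturbations*. They also remark that the square-root law can be beaten when this form degenerates.

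Our bounds have a similar form, with the $n$ channel uses in place of the users. These are entangled and unbounded in number. Proposition 6 handles them by an induction in the style of Bonami's hypercontractive inequality, and shows that a sum of one-use terms bounds the information. The subset expansion is used to achieve the exact constant in Section 7, and a similar degeneracy gives the exceptional exponents.

A first-order condition related to (Lin) appears in work on covert sensing [11]. Fractional exponents are familiar from error bounds for semidefinite programs [12].

## 3. One-use quantities

**Lemma 4.** Let $\rho\geq 0$ have eigenvalues $p_k$, and let $E$ be Hermitian. In an eigenbasis of $\rho$, with $0/0=0$,
$$h_\rho(E)=\frac12\sum_{k,l}\frac{p_kp_l}{p_k+p_l}|E_{kl}|^2.\tag{2}$$
The map $\rho\mapsto h_\rho(E)$ is concave, homogeneous, monotone and upper semicontinuous. Every state $\rho$ is the average of a finite ensemble $(q_x,\psi_x)$ with
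$$\sum_xq_x(\operatorname{tr}\psi_xE)^2=4h_\rho(E).\tag{3}$$

*Proof.* We have $\operatorname{tr}\rho L^\dagger L=\sum_{k,l}p_l|L_{kl}|^2$, with the constraints $L_{kl}+\overline{L_{lk}}=E_{kl}$. Minimizing separately for each pair $\{k,l\}$ gives (2) and shows that the minimum is attained. The four properties hold for any minimum of positive linear functionals.

For (3) we use the ensemble from the convex-roof formula for quantum Fisher information [13]. On $\operatorname{supp}\rho$ define
$$Z_{kl}=\frac{2\sqrt{p_kp_l}}{p_k+p_l}E_{kl},\qquad\text{so that}\qquad\tfrac12(\rho Z+Z\rho)=\sqrt\rho E\sqrt\rho .$$
Let $|x\rangle$ be an orthonormal eigenbasis of $Z$, with eigenvalues $z_x$. Put $q_x=\langle x|\rho|x\rangle$ and $\psi_x=\sqrt\rho|x\rangle\langle x|\sqrt\rho/q_x$. Then $\operatorname{tr}\psi_xE=z_x$, and $\sum_x q_xz_x^2=\operatorname{tr}\rho Z^2=4h_\rho(E)$. ∎

**Lemma 5.** Let $w(t)=\max_{\rho\in F_t}\operatorname{tr}P\rho$. Each of $f,g,w$ is either identically zero or $\asymp t^\gamma$ as $t\downarrow0$, for a rational $\gamma\in[0,1]$. Moreover $f\not\equiv0$, and $g(t)\le w(t)=O(t^\kappa)$ for some $\kappa>0$.

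*Proof.* The three functions are nonnegative, bounded, nondecreasing and concave. Hence each is either identically zero or at least $ct$ near $0$, for some $c>0$. They are semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function that is positive on an interval $(0,t_0)$ is asymptotic to $c't^\gamma$ with $\gamma$ rational, by its Puiseux expansion [14]. The preceding bounds force $0\le\gamma\le1$.

Since $\mathcal N$ is not constant, some $E_j\neq0$. By (2), $h(\rho)>0$ whenever $\rho>0$. Thus $f\not\equiv0$.

Finally, $0\le\mathcal N^*(Q)\le1$ and $\operatorname{tr}\rho_*\mathcal N^*(Q)=0$, so
$$\mathcal N^*(Q)=P\mathcal N^*(Q)P\le P.\tag{4}$$
This gives $g\le w$. Since $\operatorname{tr}P\rho=0$ on $F_0$, compactness gives $w(t)\to0$. So $w$ either vanishes or has a positive exponent. ∎

The last sentence of Theorem 1 follows from Lemma 5. The lemma also shows that the expression in Theorem 1 is $\Omega(\sqrt n)$, and that its order is unchanged when $n^{-1/2}$ is multiplied by a constant.

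## 4. An additive bound for entangled inputs

**Proposition 6.** Let $\mathcal T:A\to B'$ be a channel and $\sigma>0$ a state on $B'$. Let $e_0=1,e_1,e_2,\dots$ be an orthonormal basis of the operators on $B'$ for the inner product $\operatorname{tr}\sigma X^\dagger Y$. Suppose that
$$\mathcal T^*(e_i)=L_i+K_i^\dagger\quad(i\ge1),\qquad\sum_{i\ge1}L_i^\dagger L_i\le G,\qquad\sum_{i\ge1}K_i^\dagger K_i\le G.$$
Then for every $n$ and every state $\tau$ on $A^{\otimes n}$,
$$D(\mathcal T^{\otimes n}(\tau)\|\sigma^{\otimes n})\le4\sum_{j=1}^n\operatorname{tr}\tau_jG.\tag{5}$$

*Proof.* **Step 1: a norm inequality.** Put $T=(1+2G)^{-1/2}$ and $\Psi(Y)=T\,\mathcal T^*(Y)\,T$. For an operator $Y$ on $B'^{\otimes n}$, write $|Y|^2=\operatorname{tr}\sigma^{\otimes n}Y^\dagger Y$. We claim that, in operator norm,
$$\|\Psi^{\otimes n}(Y)\|\le|Y|.\tag{6}$$

The case $n=0$ is trivial. For the inductive step, write $Y=\sum_{i\ge0}e_i\otimes Y_i$. Put $a=|Y_0|$ and $b^2=\sum_{i\ge1}|Y_i|^2$, so that $|Y|^2=a^2+b^2$. By induction, $Z_i=\Psi^{\otimes(n-1)}(Y_i)$ satisfies $\|Z_i\|\le|Y_i|$.

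Take unit vectors $u,v$, and set $x=(T\otimes1)u$ and $y=(T\otimes1)v$. With $\gamma_x^2=\langle x|G\otimes1|x\rangle$, and $\gamma_y$ defined likewise,
$$\|x\|^2+2\gamma_x^2=\|y\|^2+2\gamma_y^2=1 .$$
Since $\mathcal T^*(1)=1$,
$$\langle u|\Psi^{\otimes n}(Y)|v\rangle=\langle x|1\otimes Z_0|y\rangle+\sum_{i\ge1}\langle x|(L_i+K_i^\dagger)\otimes Z_i|y\rangle .$$
By repeated use of Cauchy–Schwarz, its modulus is at most
$$\begin{aligned}
&a\|x\|\|y\|+\sum_{i\ge1}|Y_i|\big(\|x\|\,\|(L_i\otimes1)y\|+\|(K_i\otimes1)x\|\,\|y\|\big)\\
&\quad\le a\|x\|\|y\|+b\big(\|x\|\gamma_y+\gamma_x\|y\|\big)\\
&\quad\le|Y|\big(\|x\|^2\|y\|^2+2\|x\|^2\gamma_y^2+2\gamma_x^2\|y\|^2\big)^{1/2}\le|Y|.
\end{aligned}$$
The last step holds because the bracket is at most $(\|x\|^2+2\gamma_x^2)(\|y\|^2+2\gamma_y^2)=1$. This proves (6).

**Step 2: measured relative entropy.** Let $Y>0$ with $|Y|=1$. By (6), $\mathcal T^{*\otimes n}(Y)\le(1+2G)^{\otimes n}$. The operator Jensen inequality for unital positive maps and operator monotonicity of the logarithm give
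$$\mathcal T^{*\otimes n}(\log Y)\le\log\mathcal T^{*\otimes n}(Y)\le\sum_j\log(1+2G_j)\le2\sum_jG_j,\tag{7}$$
where $G_j$ is $G$ acting on the $j$th factor.

Let $\{\Pi_z\}$ be a projective measurement, with outcome laws $p$ on $\mathcal T^{\otimes n}(\tau)$ and $q$ on $\sigma^{\otimes n}$. For a strictly positive law $p'$, the operator $Y=\sum_z\sqrt{p'(z)/q(z)}\,\Pi_z$ has $|Y|=1$. Taking the expectation of (7) in $\tau$ and letting $p'\to p$ gives
$$D(p\|q)\le4\sum_j\operatorname{tr}\tau_jG .$$

**Step 3: removing the measurement.** The Hiai–Petz theorem [15] states that $D(\alpha\|\beta)=\lim_k\frac1k\sup D(p\|q)$, where the supremum is over projective measurements applied to $\alpha^{\otimes k}$ and $\beta^{\otimes k}$. Apply Step 2 to $\tau^{\otimes k}$, divide by $k$, and let $k\to\infty$. ∎

Our $\sigma$ may be singular. We therefore define a channel from $B$ to $B'=\operatorname{supp}\sigma$ by
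$$\mathcal R(\beta)=(1-Q)\beta(1-Q)+\operatorname{tr}(Q\beta)\,\sigma ,$$
and put $\mathcal T=\mathcal R\circ\mathcal N$.

**Corollary 7.** There is a constant $c_\sigma$, depending only on $\sigma$ and the basis $(X_j)$, with the following property. Let $(q_u,\tau_u)$ be a finite ensemble on $A^{\otimes n}$, and let $\bar\rho=\frac1n\sum_{u,i}q_u(\tau_u)_i$ be its average marginal. Then
$$\sum_uq_uD(\mathcal T^{\otimes n}(\tau_u)\|\sigma^{\otimes n})\le c_\sigma\,n\,h(\bar\rho).$$

*Proof.* Since $\mathcal R(\sigma)=\sigma$, we have $\operatorname{tr}\sigma\mathcal R^*(e_i)=0$ for $i\ge1$. So $\mathcal R^*(e_i)=\sum_jc_{ij}X_j$ with complex coefficients. Choose decompositions $E_j=\Lambda_j+\Lambda_j^\dagger$ attaining $h_{\bar\rho}(E_j)$. By Cauchy–Schwarz, the hypotheses of Proposition 6 hold with
$$L_i=\sum_jc_{ij}\Lambda_j,\qquad K_i=\sum_j\overline{c_{ij}}\Lambda_j,\qquad G=\Big(\sum_{i,j}|c_{ij}|^2\Big)\sum_j\Lambda_j^\dagger\Lambda_j .$$
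Average (5) over $u$ and take $c_\sigma=4\sum_{i,j}|c_{ij}|^2$. ∎

## 5. Proof of Theorem 1

### Upper bound

Take any code. Let $U=(\text{key},\text{message})$, and let $\bar\rho$ be the average marginal of the codewords. Subadditivity of entropy, convexity and Pinsker's inequality give
$$\delta\ge nD(\mathcal M(\bar\rho)\|\omega)\ge\tfrac n2\|\mathcal M(\bar\rho)-\omega\|_2^2.\tag{8}$$
So $\bar\rho\in F_t$ with $t=\sqrt{2\delta/n}$. Fano's inequality and Holevo's bound give
$$(1-\varepsilon)\log M\le I(U;B^n)+\log2.\tag{9}$$

Write $\sigma=\sum_as_a|a\rangle\langle a|$ with $s_a>0$, and let $|b\rangle$ run over an orthonormal basis of $\ker\sigma$. The Kraus operators of $\mathcal R$ are $1-Q$ and the $\sqrt{s_a}|a\rangle\langle b|$. They define an isometry $B\to B'V$, where $V$ records the Kraus index and $\dim V\le d^2$. Applying it to every output gives
$$I(U;B^n)=I(U;B'^nV^n)\le I(U;B'^n)+2S(V^n).$$

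The first term is at most the average divergence of the outputs from $\sigma^{\otimes n}$. By Corollary 7, it is at most $c_\sigma nf(t)$.

For the second term, the probability that $V$ records an index other than the first, averaged over positions, is $p=\operatorname{tr}Q\mathcal N(\bar\rho)\le g(t)$. By subadditivity and concavity of entropy,
$$S(V^n)\le n\big(p\log(1/p)+p+p\log d^2\big)\le np\log(ed^2n)+1 ,$$
where we used $p\log(1/p)\le p\log n+1/n$. Altogether,
$$(1-\varepsilon)\log M\le c_\sigma nf(t)+2ng(t)\log(ed^2n)+3 .$$
By Lemma 5, this is the required upper bound.

### Lower bound

Now set $t=\sqrt{\delta\lambda_{\min}(\omega)/n}$. Every state $\alpha$ on $W$ satisfies
$$D(\alpha\|\omega)\le\log\operatorname{tr}\alpha^2\omega^{-1}\le\|\alpha-\omega\|_2^2/\lambda_{\min}(\omega).$$
Draw all letters of all codewords independently from a finite ensemble with average $\rho'\in F_t$, and let the codebook be the key. Then $\bar\tau=\rho'^{\otimes n}$, so the covertness constraint holds. We give one such product code for each of the two terms. The better code achieves the order of their sum.

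**The term $nf$.** Choose $\rho\in F_t$ and $j$ with $h_\rho(E_j)\ge f(t)/r$. With probability $\frac12$ send $\rho_*$, and otherwise use the ensemble (3) for $E_j$. The average input is $(\rho+\rho_*)/2\in F_t$.

Let $z$ be the expectation of $E_j$ in the random input state. Then $\mathbb Ez^2=2h_\rho(E_j)$. Also $z=0$ with probability at least $\frac12$, so $(\mathbb Ez)^2\le\frac12\mathbb Ez^2$. Hence $\operatorname{Var}z\ge f(t)/r$.

Bob measures $\{(1\pm X_j)/2\}$ on each output. This gives a classical channel with output probabilities $(1\pm z)/2$. The Bhattacharyya random-coding bound [16] shows that the error is at most
$$M\Big[\sum_\pm\Big(\mathbb E\sqrt{\tfrac{1\pm z}2}\Big)^2\Big]^n=M\Big[1-\sum_\pm\operatorname{Var}\sqrt{\tfrac{1\pm z}2}\Big]^n\le Me^{-n\operatorname{Var}(z)/16}.$$
The last step uses $|\sqrt x-\sqrt y|\ge|x-y|/2$ on $[0,1]$. Thus $\ell_{\rm prod}(n)\ge nf(t)/(16r)-O(1)$.

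**The term $ng\log n$.** Assume $g\not\equiv0$, and let $\rho\in F_t$ attain $g(t)$. Put $\rho'=(\rho+\rho_*)/2$, and let $\lambda$ be the least nonzero eigenvalue of $\rho_*$. Then
$$P\rho P\le2\rho+2(1-P)\rho(1-P)\le2\rho+2\rho_*/\lambda\le4\rho'/\lambda .$$
Hence $\rho'=a\theta+(1-a)\theta'$ for states $\theta,\theta'$ with $a\theta=\frac\lambda4P\rho P$. Use this two-state ensemble. By Lemma 5, $a\le w(t)=O(n^{-\kappa/2})$.

Bob measures $\{Q,1-Q\}$ on each output. The *score* of a codeword is the number of positions where it has the letter $\theta$ and Bob's outcome is $Q$.

By (4), the score of the transmitted codeword is binomial with mean $\mu=n\lambda g(t)/4$, which is $\Omega(\sqrt n)$. Any other codeword is independent of the outcomes, so its score is binomial with mean $nag(t)/2=2a\mu/\lambda$.

Bob outputs the unique codeword with score at least $\mu/2$, if there is one. By the Chebyshev and Chernoff bounds, for large $n$ the error is at most
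$$4/\mu+M(4ea/\lambda)^{\mu/2}.$$
This tends to zero for $M=\lfloor n^{\kappa\mu/8}\rfloor$. Hence $\ell_{\rm prod}(n)=\Omega(ng(t)\log n)$. ∎

## 6. Proof of Theorem 2

**(a)** Under (Lin) we have $\rho_*=\rho_0$, $P=1-|0\rangle\langle0|$ and $w(t)\le t/c$. Since $\langle0|E_j|0\rangle=0$, the operator $L=(1-P/2)E_jP$ satisfies $L+L^\dagger=E_j$ and $L^\dagger L\le P$. So $f\le rw$, and Lemma 5 gives $f(t)\asymp t$.

Next, $g\equiv0$ exactly when (Supp) holds. Otherwise $g\le w$ and Lemma 5 give $g(t)\asymp t$. Now apply Theorem 1.

**(b)** The injective case follows from $\|\rho-\rho_0\|_2\ge1-\langle0|\rho|0\rangle$. For the qubit case, and for part (c), write $P_0=1-|0\rangle\langle0|$. We use two facts.

*Fact 1. If (Lin) fails, there is a traceless Hermitian $\Gamma$ with $\mathcal M(\Gamma)=0$ and $0\ne P_0\Gamma P_0\ge0$.*

Let $\mathcal V$ be the real space of operators $|v\rangle\langle0|+|0\rangle\langle v|$ with $v\perp|0\rangle$. Every state satisfies
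$$\rho-\rho_0\in(\operatorname{tr}P_0\rho)(\theta-\rho_0)+\mathcal V$$
for some state $\theta$ supported on $|0\rangle^\perp$. Suppose no such $\theta$ has $\mathcal M(\theta-\rho_0)\in\mathcal M(\mathcal V)$. By compactness, these operators then stay a positive distance from the subspace $\mathcal M(\mathcal V)$, which gives (Lin). So when (Lin) fails, some $\Gamma\in\theta-\rho_0+\mathcal V$ lies in $\ker\mathcal M$.

*Fact 2. If moreover $P_0\Gamma P_0$ is positive definite on $|0\rangle^\perp$, then $F_0$ contains a positive definite state.*

Indeed, the Schur complement criterion shows that $\rho_0+s\Gamma>0$ for small $s>0$.

When $\dim A=2$, the extra hypothesis of Fact 2 is automatic. So failure of (Lin) implies failure of (Uniq).

**(c)** The channels $A\to BW$ form a convex body in the affine space of trace-preserving, Hermiticity-preserving maps. Discard two null sets: the boundary, and the channels with constant $\mathcal N$. The remaining channels have positive definite Choi matrices, so $\omega>0$ and (Supp) holds. If $F_0$ contains a positive definite state, then $f(0)>0$ and $\ell(n)\asymp n$.

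Let $\mathcal B$ be the set of remaining channels for which (Lin) fails and $F_0$ contains no such state. It is semialgebraic, so it is null if it has empty interior [14]. Take $\Lambda\in\mathcal B$, and take $\Gamma$ from Fact 1. For $s>0$ put
$$\Gamma_s=\Gamma+s\big(P_0-(\operatorname{tr}P_0)\rho_0\big),\qquad\Lambda_s(X)=\Lambda(X)-\frac{\operatorname{tr}\Gamma_sX}{\operatorname{tr}\Gamma_s^2}\;\frac{1_B}d\otimes\mathcal M(\Gamma_s).$$
The map $\Lambda_s$ preserves trace and Hermiticity, and it tends to $\Lambda$ as $s\to0$. It is therefore a channel for small $s$. Its warden marginal annihilates $\Gamma_s$, so $\Lambda_s\notin\mathcal B$ by Fact 2. Hence $\mathcal B$ has empty interior.

**(d)** Write $a=1-k/(2N)$ with integers $1\le k\le N$. Let $A$ have basis $|0\rangle,\dots,|N\rangle$, and write $x_j=\langle j|\rho|j\rangle$. Define operators of norm one by
$$O_j=|j\rangle\langle j|-\tfrac12\big(|j-1\rangle\langle j+1|+|j+1\rangle\langle j-1|\big)\quad(1\le j<N),\qquad O_N=|N\rangle\langle N| .$$
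Fix $\beta\in\{0,\frac12\}$. The channel tosses a fair coin, which neither party sees.

- On heads, the warden receives the outcome $(j,\pm)$ of the measurement $\{(1\pm O_j)/(2N)\}$. Bob receives a Bernoulli($\beta$) bit.
- On tails, the input is measured in the basis, and Bob receives the indicator of outcome $k$. The warden receives a uniformly random symbol $(j,\pm)$.

Then $\omega$ is uniform, and $\|\mathcal M(\rho)-\omega\|_2\asymp\max_j|\operatorname{tr}\rho O_j|$. Bob's bit equals $1$ with probability $(\beta+x_k)/2$.

*Upper estimate.* Suppose $\max_j|\operatorname{tr}\rho O_j|\le s$, where $0<s\le1$. Then $x_N\le s$, and positivity of $\rho$ gives $x_j\le\sqrt{x_{j-1}x_{j+1}}+s$ for $1\le j<N$.

Put $y_j=x_j+s$. By Cauchy–Schwarz, $y_j\le2\sqrt{y_{j-1}y_{j+1}}$. So the sequence $\log y_j+j^2\log2$ is convex in $j$. Since $y_0\le2$ and $y_N\le2s$, we obtain
$$x_j\le C_Ns^{j/N}\qquad(1\le j\le N).$$
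Letting $s\to0$ proves (Uniq), so $\sigma=\mathcal N(\rho_0)$. Each $E_j$ is then a multiple of $|k\rangle\langle k|$, and not all are zero. Hence $h(\rho)$ is a fixed positive multiple of $h_\rho(|k\rangle\langle k|)$, which is at most $x_k/4$.

*Lower estimate.* For $0<z\le1$, let $\rho$ be the state whose entries are proportional to $z^{i+j}/(i+j+1)$. The normalizing factor lies in $[1,N+1]$. We have $\operatorname{tr}\rho O_j=0$ for $j<N$, and $0\le\operatorname{tr}\rho O_N\le z^{2N}$.

The Hilbert matrix $(1/(i+j+1))$ is positive definite, so $\rho\ge c_Nz^{2k}|k\rangle\langle k|$ with $c_N>0$. By monotonicity, $h_\rho(|k\rangle\langle k|)\ge c_Nz^{2k}/4$.

Taking $z^{2N}\asymp t$, the two estimates give
$$f(t)\asymp\max_{F_t}x_k\asymp t^{k/N}.$$
If $\beta=\frac12$, then (Supp) holds, $g\equiv0$, and $\ell(n)\asymp n^a$. If $\beta=0$, then $g(t)=\frac12\max_{F_t}x_k$, and $\ell(n)\asymp n^a\log n$. The choice $N=2$, $k=1$ gives $a=3/4$. ∎

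The qutrit example has a simple interpretation. The sender transmits $|1\rangle$ with probability $\alpha$, and otherwise a state close to $|0\rangle+\alpha|2\rangle$. The coherence in the second state cancels the first-order signature of the pulses, so the warden sees a change of order $\alpha^2$ only. This permits $\alpha\asymp n^{-1/4}$.

## 7. Proof of Theorem 3

**Finiteness.** By Theorem 1 and Lemma 5, $g\equiv0$ and $f(t)\le Ct$ for all $t\ge0$. In particular $\mathcal T=\mathcal N$. For $\tau$ on $A^{\otimes k}$ with average marginal $\bar\rho$, Corollary 7 gives
$$D_\tau\le c_\sigma k\,h(\bar\rho)\le c_\sigma C\|\Delta_\tau\|_2.\tag{10}$$
So $R<\infty$. Taking $\tau=\rho_0$ shows that $\mathcal N(\rho_0)=\sigma$.

**Converse.** Both $D_\tau$ and $\Delta_\tau$ are additive under tensor products. Given a finite ensemble $(q_u,\tau_u)$, apply the definition of $R$ to $\bigotimes_u\tau_u^{\otimes\lfloor mq_u\rfloor}$, divide by $m$, and let $m\to\infty$. This gives
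$$\sum_uq_uD_{\tau_u}\le R\,\Big\|\sum_uq_u\Delta_{\tau_u}\Big\|_\omega.\tag{11}$$
If all the $\tau_u$ are product states, (11) holds with $R_{\rm prod}$. For a code, (11), (8) and (1) give
$$I(U;B^n)\le Rn\|\mathcal M(\bar\rho)-\omega\|_\omega\le(1+o(1))R\sqrt{2n\delta}.$$
Together with (9), this proves the upper bound.

**Hiding the correlations of an entangled state.** Fix $\tau$ on $A^{\otimes k}$ with $D_\tau>0$. By (10), $\Delta_\tau\ne0$. Let $b\ge k$. For an injection $\iota:[k]\to[b]$, let $\varphi_\iota$ be the state on $A^{\otimes b}$ with $\tau$ in positions $\iota(1),\dots,\iota(k)$ and $\rho_0$ elsewhere. Let $\bar\varphi$ be the uniform average of these states, and put $Y_b=\mathcal M^{\otimes b}(\bar\varphi)-\omega^{\otimes b}$. We claim that
$$\|Y_b\|_{\omega^{\otimes b}}^2=\|\Delta_\tau\|_\omega^2/b+O(b^{-2}).\tag{12}$$

Every operator on $W$ is uniquely a multiple of $\omega$ plus a traceless operator. This gives the analogue of the subset expansion in [1, Appendix A]:
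$$\mathcal M^{\otimes k}(\tau)=\sum_{T\subseteq[k]}G_T\otimes\omega^{\otimes T^c}.$$
Here $G_T$ acts on the factors in $T$ and has zero partial trace over each of them. In particular, $G_\emptyset=1$ and $G_{\{i\}}=\mathcal M(\tau_i)-\omega$.

Averaging over $\iota$ gives an expansion of the same kind,
$$Y_b=\sum_{\emptyset\ne S\subseteq[b],\ |S|\le k}G'_S\otimes\omega^{\otimes S^c}.$$
For a singleton $S$, we have $G'_S=\Delta_\tau/b$. For $|S|=j$, the operator $G'_S$ is a sum of at most $k!$ relabelled operators $G_T$, divided by $b(b-1)\cdots(b-j+1)$. Its norm is therefore $O(b^{-j})$.

From the definition of $J$,
$$J_{\omega^{\otimes b}}^{-1}(G'_S\otimes\omega^{\otimes S^c})=J_{\omega^{\otimes S}}^{-1}(G'_S)\otimes1 .$$
So tensoring with $\omega$ preserves the norm. The terms for distinct sets $S,S'$ are also orthogonal. Indeed, if $i\in S'\setminus S$, the displayed operator is the identity at $i$, while $G'_{S'}$ has zero partial trace at $i$.

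There are at most $b^j$ sets of size $j$, so sets of size $j\ge2$ contribute $O(b^{-j})$ to the squared norm. The singletons contribute $\|\Delta_\tau\|_\omega^2/b$. This proves (12).

**Coding.** Fix $b$ and $s\in(0,1)$. Let $\mathcal E_s$ be the ensemble that sends a uniformly random $\varphi_\iota$ with probability $s$, and $\rho_0^{\otimes b}$ otherwise. By (1) applied to $\sigma^{\otimes b}$ on its support, its Holevo information at Bob is
$$\chi_s=sD_\tau-D\big((1-s)\sigma^{\otimes b}+s\mathcal N^{\otimes b}(\bar\varphi)\,\|\,\sigma^{\otimes b}\big)=sD_\tau-O(s^2).$$

Split the channel uses into $n'=\lfloor n/b\rfloor$ blocks, and put
$$\alpha=(1-s)\sqrt{2\delta/n'}\,\big/\,\|Y_b\|_{\omega^{\otimes b}}.$$
The key marks each block as active, independently with probability $\alpha/s$. It also specifies a codebook on the active blocks, with entries drawn independently from $\mathcal E_s$. All other channel uses carry $\rho_0$.

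The warden sees independent blocks, each in the state $\omega^{\otimes b}+\alpha Y_b$. By (1), the total divergence tends to $(1-s)^2\delta<\delta$.

With probability tending to one, the number of active blocks is $(1+o(1))n'\alpha/s$, which tends to infinity. The Holevo–Schumacher–Westmoreland theorem [17] states that random codes drawn from a fixed ensemble have vanishing average error at every rate below its Holevo information. Hence $\log M\sim(1-s)\chi_sn'\alpha/s$ is achievable, and
$$\liminf_n\frac{\ell(n)}{\sqrt{n\delta}}\ge(1-s)^2\,\frac{\chi_s}s\,\frac{\sqrt2}{\sqrt b\,\|Y_b\|_{\omega^{\otimes b}}}.$$
Let $s\to0$ and then $b\to\infty$. By (12), the right side tends to $\sqrt2D_\tau/\|\Delta_\tau\|_\omega$. The supremum over $\tau$ is $\sqrt2R$. If $\tau$ is a product state, so are all the codewords, which gives the statement for $\ell_{\rm prod}$.

**The gain is bounded.** Fix a state $\bar\rho$ and take the ensemble (3) for $E_j$. Pinsker's inequality gives $D_{\psi_x}\ge\frac12(\operatorname{tr}\psi_xE_j)^2$. The product form of (11) then gives
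$$2h_{\bar\rho}(E_j)\le R_{\rm prod}\|\mathcal M(\bar\rho)-\omega\|_\omega .$$
Summing over $j$ and using the first inequality in (10) yields $R\le\frac12rc_\sigma R_{\rm prod}$.

**The gain can be strict.** Hastings [18] constructed channels $\Phi_1,\Phi_2$ on some $\mathbb C^d$ with the same minimum output entropy $H$, and a state $\tau$ with $S((\Phi_1\otimes\Phi_2)(\tau))<2H$.

Let $A=\mathbb C|0\rangle\oplus\mathbb C^d\oplus\mathbb C^d$. Our channel first measures which summand the input occupies.

- On $\mathbb C|0\rangle$, Bob receives the maximally mixed state and the warden receives a Bernoulli($\frac12$) bit.
- On the $i$th copy of $\mathbb C^d$, Bob receives the output of $\Phi_i$ and the warden receives a Bernoulli($\frac34$) bit.

Conditions (Supp) and (Lin) hold, so $\ell(n)\asymp\sqrt n$. Every input $\tau'$ has $\|\Delta_{\tau'}\|_\omega=\frac12\sum_i\operatorname{tr}P\tau'_i$.

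By convexity, a one-use input satisfies $D_\rho\le(\log d-H)\operatorname{tr}P\rho$. Hence $R_{\rm prod}\le2(\log d-H)$.

Now send the two halves of Hastings's state in two channel uses, through the first and second copy of $\mathbb C^d$ respectively. Then $\|\Delta_\tau\|_\omega=1$ and $D_\tau>2(\log d-H)$. Therefore $R>R_{\rm prod}$. ∎

**Scope.** The results use the relative-entropy covertness criterion and a key of unrestricted length, as in [5]. The upper bounds therefore also hold for short keys or no key. I do not determine the least key length, and the formula for $R$ is regularized.
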